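\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}

\title{A short proof of a theorem on cliques\\ in Desarguesian nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer, Goryainov, Shalaginov and Yip proved that in a Desarguesian net
only one maximal clique $C_{x,L}$ contains a given point $x$ and its
neighbors on a given line $L$ missing $x$. We derive this from the cycle
lengths of a single homothety. The proof gives a formula for $C_{x,L}$
from which its group can be read off. We also recover the list of possible
sizes, using constructions in place of binomial estimates.
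\end{abstract}

\section{Introduction}
In what follows $r$ is a power of the prime $p$. If $x$ is a vertex of a
graph, then $x^\perp$ consists of $x$ and its neighbors. For a set $S$ of
vertices, $S^\perp$ is the intersection of the sets $x^\perp$ with $x \in S$.

We give a new proof of the main theorem of Brouwer et al.~\cite{BGSY}.
The subsections below recall the setting and the earlier work.
Section~\ref{nets} starts with the theorem and its complete proof, and then
turns to groups and sizes. No result from the literature is needed.

\subsection{Nets}
Regard $\Ff_{r^2}$ as the affine plane over $\Ff_r$, and select $m$ of its
$r+1$ directions. The lines in these directions form a
{\it Desarguesian net} of order $r$ and degree $m$. In its collinearity
graph, two distinct points are adjacent when a net line joins them.
A point outside a net line $L$ has exactly $m-1$ neighbors on $L$, one for
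each selected direction other than that of $L$.

The maps $z \mapsto sz+b$ with $s \in \Ff_r^*$ fix all directions, and so
preserve adjacency. We call $s$ the {\it factor} of the map. For $s = 1$ the
map is a translation. Otherwise it is a homothety
$T_{c,s} \colon z \mapsto c+s(z-c)$, whose only fixed point is its center $c$.

\subsection{Cliques from a point and a line}
For odd $r$, the Paley graph $P(r^2)$ joins two elements of $\Ff_{r^2}$
that differ by a nonzero square. It comes from a net of degree $(r+1)/2$.
Baker et al.~\cite{Baker} found maximal cliques in it by starting from a
point and its neighbors on a line (see Corollary~\ref{paley}).
Goryainov, Shalaginov \& Yip \cite{GSY} studied this construction in
generalized Paley graphs. Martin \& Yip \cite{MY} used character sums to
prove maximality results for it in generalized Paley graphs and in
Peisert graphs.

Brouwer et al.~\cite[Theorem 2.1]{BGSY} treated all Desarguesian nets, and
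theirs is the only proof of the general result that we know. With
$A = x^\perp \cap L$, they show that any two points $v,w$ of
$(\{x\} \cup A)^\perp$ are adjacent. They distinguish cases according to
which side of the triangle $xvw$, if any, is parallel to $L$. In the general
case a theorem on Frobenius groups \cite[Theorem 4.25]{HP} supplies a
translation preserving $A$. They deduce that $A$, suitably relabeled,
contains a certain subfield, and compute that the parallel to $vw$ through
$x$ meets $L$ in that subfield.

\subsection{The present proof}
We look at two points instead of three. Two points outside $L$ with the same
neighbors on $L$ turn out to be adjacent exactly when their heights above $L$
have the same $(m-2)$-th power. This relation is transitive, and the theorem
follows. The cases for the triangle, the Frobenius groups, the subfields and
the computation of intersection points all disappear.

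\medskip
{\footnotesize
The use of $(\{x\} \cup A)^\perp$, of homotheties preserving $A$, and of the
sum of the elements of $A$ is taken from \cite{BGSY}. Counting the cycles of
an affine map is standard (cf.~\cite[\S3.3]{Hou}), and the forward
implication in (\ref{count}) below occurs in \cite[Proposition 2.5]{BGSY},
where it restricts the size of $C_{x,L}$ after the theorem has been proved.
What we add is that this count also decides adjacency, and so proves the
theorem itself.\par}

\section{Maximal cliques in Desarguesian nets}\label{nets}
Fix a Desarguesian net of order $r$ and degree $m$, a line $L$ of the net,
and a point $x \notin L$. Put $A = x^\perp \cap L$, so that $|A| = m-1$.
Choose coordinates with $L = \Ff_r$. Each point has a unique expression
$v = sx+b$ with $s,b \in \Ff_r$, and we call $\eta(v) = s$ its {\it height}.
The points of height $0$ are those of $L$.

\subsubsection*{Uniqueness of the maximal clique $C_{x,L}$}

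\begin{Theorem}\label{main}
{\rm (Brouwer et al.~\cite{BGSY})}
Exactly one maximal clique $C_{x,L}$ contains $\{x\} \cup A$.
If $p \nmid (m-1)$ and $C_{x,L} \ne \{x\} \cup A$, then
$C_{x,L} \subseteq L \cup M$ for a unique line $M$, and $M$ is a net line
through $x$.
\end{Theorem}

\Proof
Suppose that a homothety $T_{c,s}$ with $s \ne 1$ permutes $A$. Its cycles
other than $\{c\}$ all have length $d$, the multiplicative order of $s$.
So $d$ divides $|A|-1$ if $c \in A$, and divides $|A|$ if $c \notin A$.
As $d > 1$, it cannot divide both. Hence
\begin{equation}\label{count}
c \in A \iff s^{|A|-1} = 1 .
\end{equation}

Let $v,w$ be distinct points of $A^\perp \setminus L$. Each has only $m-1$
neighbors on $L$, so $v^\perp \cap L = w^\perp \cap L = A$. We claim that
\begin{equation}\label{adj}
v \mbox{ and } w \mbox{ are adjacent} \iff \eta(v)^{m-2} = \eta(w)^{m-2}.
\end{equation}
If $\eta(v) = \eta(w)$, then $vw$ is parallel to $L$ and both sides hold.
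Otherwise $vw$ meets $L$ in a point $c$, and is a net line if and only if
$c \in A$. The homothety with center $c$ and factor $\eta(w)/\eta(v)$
preserves $L$ and sends $v$ to $w$, so it permutes $A$.
Now (\ref{adj}) is (\ref{count}).

Put $C = (\{x\} \cup A)^\perp$. By (\ref{adj}), all $v \in C \setminus L$
satisfy $\eta(v)^{m-2} = \eta(x)^{m-2}$, so by (\ref{adj}) again they are
pairwise adjacent. Since $C \cap L = A$, it follows that $C$ is a clique.
Every clique containing $\{x\} \cup A$ lies in $C$, and the first assertion
is proved, with $C_{x,L} = C$.

The neighbors on $L$ of a point $sx+b \notin L$ form the set $sA+b$,
so (\ref{adj}) gives
\begin{equation}\label{formula}
C_{x,L} = A \cup \{\, sx+b \mid s \in \Ff_r^*,\ b \in \Ff_r,\
sA+b = A,\ s^{m-2} = 1 \,\}.
\end{equation}
If $p \nmid (m-1)$, let $c = \frac{1}{m-1}\sum_{a \in A} a$. From $sA+b = A$
we get $sc+b = c$, so that $sx+b = c+s(x-c)$. Thus $C \setminus L$ lies on
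the line $M = xc$. If $C \setminus L$ has a point $y \ne x$, then $M = xy$
is a net line, and no other line contains $C \setminus L$. \qed

\subsubsection*{The group of $C_{x,L}$}
For a subset $X$ of a finite field $E$, put
\[
G(X) = \{\, z \mapsto sz+b \mid s \in E^*,\ b \in E,\
sX+b = X,\ s^{|X|-1} = 1 \,\}.
\]
This is visibly a subgroup of ${\rm AGL}(1,E)$. Call $b$ a {\it period} of
$X$ when $X+b = X$. The proof of (\ref{count}) applies to any $X$.
So $G(X)$ consists of the translations by periods of $X$ and the homotheties
that preserve $X$ and have their center in $X$.

\begin{Corollary}\label{group}
{\rm (\cite[Propositions 2.2 and 2.3]{BGSY})}
The stabilizer of $C_{x,L}$ in ${\rm AGL}(1,r)$ is $G(A)$. It acts regularly
on $C_{x,L} \setminus L$, so that $|C_{x,L}| = m-1+|G(A)|$.
\end{Corollary}
\Proof
The group ${\rm AGL}(1,r)$ is regular on the points outside $L$, and
(\ref{formula}) says that $C_{x,L} = A \cup G(A)x$. \qed

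\begin{Corollary}\label{paley}
{\rm (Baker et al.~\cite{Baker})}
In $P(r^2)$, with $L = \Ff_r$, the clique $C_{x,L}$ equals $\{x\} \cup A$
for $r \equiv 1 \pmod 4$, and $\{x,x^r\} \cup A$ for $r \equiv 3 \pmod 4$.
\end{Corollary}
\Proof
Since $p$ does not divide $|A| = \frac{r-1}{2}$, there is no nonzero period.
So $|G(A)|$ divides $\gcd(r-1,\frac{r-3}{2})$, which is $1$ or $2$,
respectively. The point $x^r$ lies in $A^\perp$ and has height $-1$,
so in the second case it is adjacent to $x$ by (\ref{adj}). \qed

\subsubsection*{The possible sizes of $C_{x,L}$}
Every subset of $\Ff_r$ occurs as $A$: select the direction of $L$ and the
directions from $x$ to the points of the subset. So the sizes of the cliques
$C_{x,L}$ are known once the possible orders of $G(A)$ are known.
We begin with sets that have no nonzero period.

\medskip
{\footnotesize
When $p \nmid N$, the sets in the next proof, and the argument producing
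sets with sum $0$, are essentially those of \cite[Theorem 2.7]{BGSY}.
We extend them to $p \mid N$ and then lift them from a quotient space.
This replaces the binomial estimates and the small cases in
\cite[Theorem 2.10]{BGSY}. For the related problem of prescribing the full
stabilizer of a subset in ${\rm AGL}(1,r)$, see the constructions of
Sun \cite{Sun} and the enumeration by Hou \cite{Hou}.\par}

\begin{Proposition}\label{construct}
Let $E$ be a finite field of characteristic $p$, let $H \le E^*$ have order
$h$, and let $2 \le N < |E|$ with $h \mid (N-1)$. Assume that $N$ is not a
power of $p$ if $N = h+1$, and that $h > 1$ if $N = |E|-2$. Then some
$X \subseteq E$ of size $N$ has $G(X) = \{ z \mapsto sz \mid s \in H \}$.
\end{Proposition}
\Proof
Let $\beta$ be a primitive element of $E$.

\smallskip
\textbf{Case 1: $h>1$.}
Put $e = (|E|-1)/h$ and $t = (N-1)/h$, so that $1 \le t < e$. Take
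\[
X = \{0\} \cup H \cup \beta H \cup \dots \cup \beta^{t-1}H .
\]
Suppose that the group $U$ of periods of $X$ is nonzero. As $U \ne E$, there
is a $v \in \beta U \setminus U$. This is a period of $\beta X$ but not of
$X$. The set $D = (X+v) \setminus X$ is a nonempty union of cosets of $U$.
From $X \subseteq \beta X \cup H$ and $\beta X \subseteq X \cup \beta^t H$
we get
\[
D \subseteq \beta^t H \cup (H+v).
\]
So $|U| \le 2h$. Since $HU = U$ we have $|U| \equiv 1 \pmod h$, and hence
$|U| = h+1$. Thus $h+1$ is a power of $p$, the set $F = H \cup \{0\}$ of
roots of $z^{h+1} = z$ is a subfield, and a coset $\ell \subseteq D$ of $U$
is an affine line over $F$. It has at least three points, so it shares two
with one of the lines $\beta^t F$ and $F+v$, and equals that line.
As $0 \notin D$, we have $\ell = F+v$. This gives $U = F$, so
$v \in \beta H$. It also gives $v \in D$, so $v \in \beta^t H$.
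Hence $t = 1$ and $N = h+1$ is a power of $p$, contrary to assumption.

So $U = 0$, and $G(X)$ embeds in $E^*$ and is abelian. It contains the
multiplications by elements of $H$, and therefore fixes their only common
fixed point $0$. Finally, $\beta^j X = X$ means that adding $j$ preserves the
proper interval $\{0,\ldots,t-1\}$ of ${\mathbb Z}/e{\mathbb Z}$.
This forces $e \mid j$, that is, $\beta^j \in H$.

\smallskip
\textbf{Case 2: $h=1$.}
For $N = |E|-1$ take $X = E^*$. Otherwise $2 \le N \le |E|-3$, and $N \ne 2$
if $p = 2$. We use the fact that $E^*$ has a $k$-subset $Y_k$ with sum $0$
for $2 \le k \le |E|-3$, provided that $k \notin \{2,|E|-3\}$ when $p = 2$.

\smallskip
{\footnotesize
To see this, pass to the complement in $E^*$ if necessary, so that
$2k \le |E|-1$. Take $S \subseteq E^*$ of size $k-2$, with sum $\sigma$.
If $p = 2$, then $S$ is nonempty, and by changing one element we can arrange
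that $\sigma \ne 0$. The involution $z \mapsto -\sigma-z$ then has at most
one fixed point, and so at least $k$ cycles of length $2$. One of these
misses $S \cup \{0\}$. Add it to $S$.\par}
\smallskip

If a homothety $T_{c,s}$ with $s \ne 1$ preserves $X$, then summing over $X$
shows that the elements of $X$ have sum $Nc$.

If $p \mid N$, take $X = Y_{N-1} \cup \{y\}$ with
$y \in E^* \setminus Y_{N-1}$. Its sum is $y \ne 0$, which excludes
homotheties. If $u \ne 0$ were a period, then $X$ would be a union of cosets
of $\Ff_p u$, each with sum in $\Ff_p u$. Then $y$ would be a period, giving
$0 = y-y \in X$, which is false.

If $p \nmid N$, no $N$-set has a nonzero period. Take $X = Y_N$; the only
possible center is then $0 \notin X$. This leaves $p = 2$ and $N = |E|-3$,
where $|E| \ge 8$. Here take $X = E \setminus \{0,1,\beta\}$. A nontrivial
homothety in $G(X)$ would permute $0,1,\beta$ cyclically, so its factor would
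have order $3$, and these points would lie on an affine line over a subfield
$\Ff_4$. But the line through $0$ and $1$ is $\Ff_4$ itself, and
$\beta \notin \Ff_4$. \qed

The following statement combines Theorems 2.7 and 2.10 of \cite{BGSY}.
When $p \nmid (m-1)$, its conditions reduce to $q = 1$ and
$h \mid \gcd(r-1,m-2)$.

\begin{Theorem}\label{sizes}
{\rm (Brouwer et al.~\cite{BGSY})}
Let $2 < m < r-1$ and $n = m-1$. Let $q = p^f$ with $f \ge 0$, and let $h$ be
a positive integer prime to $p$. Some Desarguesian net of order $r$ and degree
$m$ has a clique $C_{x,L}$ of size $n+hq$ if and only if $q \mid \gcd(r,n)$,
$h \mid \gcd(r-1,n-1,q-1)$, and\\
(a) $h+1$ is a power of $p$ in case $n = q$,\\
(b) $h+1$ is not a power of $p$ in case $n = (h+1)q$,\\
(c) $h = 2$ in case $n = r-2q$.
\end{Theorem}
\Proof
For necessity we follow \cite{BGSY}. Suppose that $|G(A)| = hq$. Let $B$ be
the group of periods of $A$, and $H$ the group of factors of $G(A)$.
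Then $|B| = q$ and $|H| = h$. The divisibilities hold because $A$ is a union
of cosets of $B$, because $s^{n-1} = 1$ for $s \in H$, and because $HB = B$.

(a) After a translation, $A = B$. This is a vector space over the field
$K = \{ s \in \Ff_r \mid sB \subseteq B \}$, so $|K^*|$ divides $n-1$,
and $H = K^*$.

(b) After a translation, $0 \in A$ and $HA = A$. (If $h > 1$, move to $0$ the
center of an element of $G(A)$ whose factor generates $H$.) Take
$y \in A \setminus B$. If $h+1$ is a power of $p$, then $F = H \cup \{0\}$ is
a field, and $A$ contains the $F$-space $Fy+B$ of size $n$. So $A = Fy+B$ has
the period $y \notin B$, a contradiction.

(c) Here $h$ divides $(r-1)-(n-1)-2(q-1) = 2$. The complement of $A$ consists
of two cosets $y+B$ and $y'+B$, which are interchanged by
$z \mapsto y+y'-z$. For $p = 2$ this gives a period outside $B$. So $p$ and
$n$ are odd, and $-1 \in H$.

\smallskip
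Conversely, assume the conditions, and let $H \le \Ff_r^*$ have order $h$.
If $q = 1$, apply Proposition~\ref{construct} with $E = \Ff_r$ and $N = n$.
Let $q > 1$, and put $K = \Ff_p(H)$. Since $h \mid (q-1)$, we have
$q = |K|^k$ with $1 \le k < [\Ff_r:K]$. Write $\Ff_r = K(\theta)$, and let $B$
be the $K$-span of $1,\theta,\ldots,\theta^{k-1}$. Then $sB = B$ implies
$s \in K$. Indeed, $s \in B$ is a polynomial in $\theta$ of some degree
$j < k$, and if $j > 0$, then $s\theta^{k-j} \notin B$.

If $n = q$, take $A = B$. By (a) we have $K^* = H$, so that $|G(A)| = hq$.

If $n > q$, identify the $K$-space $\Ff_r/B$ with an extension field $E$ of
$K$, and put $N = n/q$. Then $h \mid (N-1)$, and by (b) and (c)
Proposition~\ref{construct} provides a set $X \subseteq E$. Let $A$ be its
preimage in $\Ff_r$. Its group of periods is $B$, and each element of $H$ is
a factor of $G(A)$. Any homothety in $G(A)$ has its center in $A$ and its
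factor in $K$, so it induces an element of $G(X)$ with the same factor.
That factor therefore lies in $H$, and $|G(A)| = hq$. \qed

\end{document}
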